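\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Hc}{\mathcal{H}^{n-1}_\infty}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\eps}{\varepsilon}
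\newcommand{\vs}{\varsigma}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Measures in the dual of $BV$ on arbitrary open sets]{Measures in the dual of $BV$ on arbitrary open sets: optimal domains and optimal perimeter bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a bounded Lipschitz domain, a finite signed measure belongs to the dual of $BV$ if and only if it satisfies a perimeter bound, and if and only if it is the divergence of a bounded vector field. We find all open sets of $\R^n$, $n\ge2$, on which this theorem of Phuc--Torres and Comi--Leonardi holds: they are the $BV$-extension sets with upper Ahlfors regular boundary. We also characterize each implication separately. On every open set, and with no admissibility assumption on the measure, we describe the perimeter bound with constant $L$ exactly in terms of divergence-measure fields on $\R^n$ bounded by $L$, we extend it to $BV$ functions, and we approximate the measure by test functions without increasing $L$. The best constant in the perimeter bound for the divergence of a bounded field is computed in terms of De Giorgi's measure of the cracks of the domain.
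\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The description of the measures which act continuously on functions of bounded variation goes back to Meyers and Ziemer \cite{MZ}, who treated nonnegative measures on $\R^n$. Signed measures were studied by Phuc and Torres \cite{PT}; for the whole dual of $BV$ we refer to \cite{FS}. The subject is closely tied to the prescribed mean curvature and $1$-Laplace equations with measure data, where a bound of the datum by the perimeter, with the right constant, governs coercivity and semicontinuity \cite{Sch,LC,FiSch}.

Let $\Omega\subset\R^n$ be open, $n\ge2$, and let $\mu$ be a finite signed Radon measure on $\Omega$, extended by zero to $\R^n$. Four conditions on $\mu$ occur in this theory. We write
\begin{itemize}
\item $\mu\in\BB(\Omega)$ if $u\mapsto\int_\Omega u^*\,d\mu$ is continuous on $BV(\Omega)\cap L^\infty(\Omega)$ for the $BV$-norm, that is, if $\mu\in BV(\Omega)^*$;
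\item $\mu\in\PT(\Omega)$ if $|\mu(U)|\le CP(U)$ for all bounded smooth open sets $U\subset\R^n$;
\item $\mu\in\PB(\Omega)$ if, for some $L$, we have $|\mu(E^1)|\le LP(E)$ for all $E\subset\Omega$ of finite Lebesgue measure, in which case we also write $\mu\in\PB_L(\Omega)$;
\item $\mu\in\DD(\Omega)$ if $\mu=\Div F$ in $\Omega$ for some $F\in L^\infty(\Omega;\R^n)$.
\end{itemize}
Here $u^*$ is the precise representative, $P$ is the perimeter in $\R^n$, and $E^1$ is the set of points of density one. For bounded Lipschitz $\Omega$, it is shown in \cite[Theorem 8.2]{PT} that $\BB(\Omega)=\PT(\Omega)$. Comi and Leonardi \cite{CL} refined this to
\begin{equation}\label{eq:CL}
\BB(\Omega)=\PB(\Omega)=\DD(\Omega).
\end{equation}
For such $\Omega$, and for $\mu\in\PB_L(\Omega)$ \emph{admissible}, meaning that $|\mu|\in BV(\Omega)^*$, they also proved three quantitative statements: $\mu=\Div F$ with $\|F\|_\infty\le L$; the bound passes with the same constant from sets to all $\lambda$-representatives of all $BV$ functions; and $\mu$ is a weak limit of smooth densities in $\PB_{L(1+1/j)}(\Omega)$. Related equivalences between isoperimetric conditions and bounded fields are due to Schmidt \cite{Sch} for nonnegative measures, and to Ficola and Schmidt \cite{FiSch} for signed measures and anisotropic perimeters on Lipschitz domains.

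The purpose of this paper is to remove all assumptions on $\Omega$ and $\mu$ where this is possible, and to give necessary and sufficient conditions where it is not. On every open set one has
\[
\BB(\Omega)\subset\PT(\Omega)\subset\PB(\Omega)\subset\DD(\Omega),
\]
and each inclusion can be the only strict one (Example \ref{ex:strict}). Our main result, Theorem \ref{thm:domains}, says exactly when each of them is an equality. In particular:
\begin{quote}
\emph{The identities \eqref{eq:CL} hold if and only if $\Omega$ is a $BV$-extension set and}
\begin{equation}\label{eq:Ahlfors}
\sup_{x\in\R^n,\ 0<r\le1}r^{1-n}\,\Hn(\partial\Omega\cap B_r(x))<\infty .
\end{equation}
\emph{The identity $\BB(\Omega)=\PT(\Omega)$ holds if and only if $\Omega$ is a $BV$-extension set.}
\end{quote}
Thus, for a bounded simply connected planar domain, \eqref{eq:CL} is equivalent to \eqref{eq:Ahlfors} together with the quasiconvexity of the complement.

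The constants are governed by the set $\Gamma$ of \emph{crack points} of $\Omega$. These are the boundary points at which the measure theoretic exterior of $\Omega$ has zero density with respect to the $(n-1)$-dimensional Hausdorff content. For every open set and every finite measure we prove in Theorem \ref{thm:extension} that
\begin{equation}\label{eq:introPB}
\mu\in\PB_L(\Omega)\iff \mu=\Div F\ \text{ on }\Omega\cup\Gamma\ \text{ for some }F\in\DM(\R^n)\text{ with }\|F\|_\infty\le L .
\end{equation}
The field can be chosen to vanish outside $\Omega$, with $|\Div F|(\partial\Omega)\le|\mu|(\Omega)$. The estimate for $BV$ functions follows, with constant $L$ and without admissibility (Theorem \ref{thm:BV}). In the opposite direction, the least constant $c$ such that $\Div F\in\PB_{c\|F\|_\infty}(\Omega)$ for all $F\in\DM(\Omega)$ is
\begin{equation}\label{eq:introconst}
1+\sup_{E\subset\Omega}\frac{\vs(E^1\cap\Gamma)}{P(E)},
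\end{equation}
where $\vs$ is De Giorgi's measure (Theorem \ref{thm:constant}). It equals $1$ if and only if $\Hn(\Gamma)=0$, and it equals $2$ for a ball with a flat slit. Finally, every $\mu\in\PB_L(\Omega)$ is a weak limit of densities in $C_c^\infty(\Omega)\cap\PB_L(\Omega)$, with convergence of the masses (Proposition \ref{prop:approx}).

We indicate what is borrowed. The mere existence of a field on $\Omega$ with $\|F\|_\infty\le L$ follows from the coarea formula and the Hahn--Banach theorem, as in \cite{Strang,PT}, and we do not regard it as new. The content of \eqref{eq:introPB} lies in the behaviour of $F$ at the boundary. Chen, Li and Torres \cite{CLT} showed that \emph{every} field in $\DM(\Omega)$ extends by zero when $\Hn(\partial\Omega\setminus\Omega^0)<\infty$. Ruf \cite{Ruf} showed, using duality, that this condition characterizes the validity of a divergence theorem on $\Omega$. We assume nothing on $\Omega$, and instead select one good field with the given divergence. The cost of cracks in interior approximation was estimated, up to dimensional constants, by Gui, Hu and Li \cite{GHL}, and De Giorgi's measure comes from the theory of thin obstacles \cite{DCP,CDLP,SS}. Our crack points are a variant of the points of $1$-thinness studied by Lahti \cite{Lahti1,Lahti2}. The necessity of our conditions rests on a separation argument which produces extremal measures \emph{of controlled mass} (Lemma \ref{lem:test}).

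Section \ref{sec:prelim} collects the preliminaries, and Section \ref{sec:cracks} deals with crack points. The results valid on all open sets are proved in Section \ref{sec:fields}, except for the smooth approximation. The latter closes Section \ref{sec:optimal}, which contains the optimal constants and domains.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a nonempty open set. The letter $C$ stands for a constant which may change from line to line. We write $\Mm(\Omega)$ for the finite signed Radon measures on $\Omega$, and regard them as measures on $\R^n$ concentrated on $\Omega$. The Hausdorff content
\[
\Hc(S):=\inf\Big\{\sum_i r_i^{n-1}:S\subset\bigcup_iB_{r_i}(x_i)\Big\}
\]
has the same null sets as $\Hn$. For $K$ compact we set $K_r:=\{\dist(\cdot,K)<r\}$.

\subsection{Functions of bounded variation}
Our general reference is \cite{AFP}. For a measurable set $E$, let $E^1$ and $E^0$ be the sets of points of density one and zero, and let $E^+:=\R^n\setminus E^0$ and $\partial^eE:=E^+\setminus E^1$. By the theorems of De Giorgi and Federer \cite[4.5.6, 4.5.11]{Fed}, we have $P(E;U)=\Hn(\partial^eE\cap U)$ for every open set $U$, both sides being possibly infinite. We use this formula to define $P(E;U)$ for Borel sets $U$. If $V$ is open, then $\partial^e(E\cap V)\subset(\partial^eE\cap V)\cup(\partial V\cap E^+)$, whence
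\begin{equation}\label{eq:cut}
P(E\cap V;U)\le P(E;U\cap V)+\Hn(\partial V\cap E^+).
\end{equation}
We denote by $\FF(U)$ the family of measurable sets $E\subset U$ with $|E|+P(E)<\infty$. Inclusions of this kind are understood up to Lebesgue null sets. We shall need Gustin's boxing inequality \cite{Gustin} in the following form.

\begin{lemma}\label{lem:boxing}
If $G\in\FF(\R^n)$, then $G^+$ is covered by countably many open balls whose radii satisfy $\sum_ir_i^{n-1}\le CP(G)$ and $r_i\le C|G|^{1/n}$, with $C=C(n)$.
\end{lemma}

\begin{proof}
We may suppose $|G|>0$. At $\Hn$-a.e.\ $x\in G^+$ the density of $G$ is at least $1/2$. Such a point is the centre of a ball $B$ with $|G\cap B|=|B|/4$, and the radius $r$ of $B$ satisfies $r^{n-1}\le CP(G;B)$ by the relative isoperimetric inequality. We apply the $5r$-covering theorem to these balls, and cover the remaining null set by small balls.
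\end{proof}

For $u\in BV$ let $u^-\le u^+$ be the approximate lower and upper limits. For a Borel function $\lambda$ with values in $[0,1]$ let $u^\lambda:=\lambda u^++(1-\lambda)u^-$, so that $u^*=u^{1/2}$. Note that $\chi_E^-=\chi_{E^1}$. We set $T_N(t):=\max\{-N,\min\{t,N\}\}$ and
\[
BV_\Omega:=\{u\in BV(\R^n):u=0\text{ a.e. outside }\Omega\}.
\]
We call $\Omega$ a \emph{$BV$-extension set} if there is $C$ such that every $u\in BV(\Omega)$ is the restriction of some $v\in BV(\R^n)$ with $\|v\|_{BV(\R^n)}\le C\|u\|_{BV(\Omega)}$. We use the following part of \cite[Theorem 3.2]{CL}, only for $\lambda\equiv0$ and $\lambda\equiv1/2$.

\begin{theorem}\label{thm:lambda}
For $u\in BV(\Omega)\cap L^\infty(\Omega)$ there is a uniformly bounded sequence in $C^\infty(\Omega)\cap BV(\Omega)$ which converges to $u$ strictly in $BV(\Omega)$ and to $u^\lambda$ pointwise $\Hn$-a.e.\ in $\Omega$.
\end{theorem}

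Let $\mu\in\Mm(\Omega)$ and let $u$ be bounded. Suppose either that $u$ is continuous on $\Omega$, or that $u\in W^{1,1}_\loc$ and $|\mu|\ll\Hn$. Then $\{u^*>t\}\subset\{u>t\}^1\subset\{u^*\ge t\}$ up to $|\mu|$-null sets. Since $|\mu|(\{u^*=t\})=0$ for all but countably many $t$, we get
\begin{equation}\label{eq:cake}
\int_\Omega u^*\,d\mu=\int_0^\infty\Big(\mu(\{u>t\}^1)-\mu(\{u<-t\}^1)\Big)\,dt .
\end{equation}

\subsection{Divergence-measure fields and De Giorgi's measure}
For $U$ open, $\DM(U)$ is the space of fields $F\in L^\infty(U;\R^n)$ with $\Div F\in\Mm(U)$. For such fields $|\Div F|\ll\Hn$ \cite{CF}. If $u\in BV(U)\cap L^\infty(U)$, then $(F,Du)_\lambda:=\Div(uF)-u^\lambda\Div F$ is a measure with $|(F,Du)_\lambda|\le\|F\|_\infty|Du|$; see \cite[Proposition 4.4]{CDM} or \cite[Theorem 2.6]{CL}. When $U=\R^n$ we have $\Div(uF)(\R^n)=0$, because $uF$ is summable. Therefore
\begin{equation}\label{eq:GG}
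\Big|\int_{\R^n}u^\lambda\,d\Div F\Big|\le\|F\|_\infty|Du|(\R^n),\qquad |\Div F(E^1)|\le\|F\|_\infty P(E)
\end{equation}
for $F\in\DM(\R^n)$, $u\in BV(\R^n)\cap L^\infty(\R^n)$ and $E\in\FF(\R^n)$. Moreover, by mollification,
\begin{equation}\label{eq:parts}
\int_{\R^n}u^*\,d\Div F=-\int_{\R^n}F\cdot\nabla u\,dx\qquad\text{for }u\in W^{1,1}(\R^n)\cap L^\infty(\R^n).
\end{equation}

De Giorgi's measure \cite{DCP} is defined by
\[
\vs(S):=\sup_{\delta>0}\vs_\delta(S),\qquad\vs_\delta(S):=\inf\Big\{P(G)+\frac{|G|}{\delta}:G\text{ open},\ S\subset G\Big\}.
\]
The next lemma is essentially known (see \cite{DCP,CDLP,SS}), and we include its short proof.

\begin{lemma}\label{lem:DG}
The set function $\vs$ is a measure on the Borel sets, it is inner regular with respect to compact sets, and $C^{-1}\Hn\le\vs\le C\Hn$ with $C=C(n)$. If $F\in\DM(\R^n)$, then $|\Div F|\le\|F\|_\infty\,\vs$.
\end{lemma}

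\begin{proof}
Each $\vs_\delta$ is an outer measure, and hence so is $\vs$. Let $\dist(S_1,S_2)=d>0$ and let $G\supset S_1\cup S_2$ be open. Cutting $G$ along a suitable level set of $\dist(\cdot,S_1)$ increases the total perimeter by at most $2|G|/d$. Thus $\vs_\delta(S_1)+\vs_\delta(S_2)\le(1+2\delta/d)\vs_\delta(S_1\cup S_2)$, and Carath\'eodory's criterion applies. Coverings by small balls give $\vs\le C\Hn$. Lemma \ref{lem:boxing} gives $\Hn\le C\vs$, since almost optimal sets $G$ for $\vs_\delta(S)$ have volume $O(\delta)$ when $\vs(S)<\infty$. Inner regularity is automatic on Borel sets of finite measure, and on the others it follows from that of $\Hn$ \cite[2.10.48]{Fed}.

Let $K$ be compact and $\eps>0$. Choose an open set $U\supset K$ with $|\Div F|(U\setminus K)<\eps$, and $\eta\in C_c^\infty(U;[0,1])$ equal to $1$ on $K$. For an open set $G\in\FF(\R^n)$ containing $K$, we apply \eqref{eq:GG} to $u=\eta\chi_G$ with $\lambda\equiv0$ and find
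\[
|\Div F(K)|\le\eps+\|F\|_\infty\big(P(G)+\|\nabla\eta\|_\infty|G|\big).
\]
Hence $|\Div F(K)|\le\|F\|_\infty\vs(K)$. The claim follows from the Hahn decomposition and the inner regularity of $|\Div F|$.
\end{proof}

\subsection{Measures in the dual of $BV$ and perimeter bounds}
In the suprema below, null sets $E$ are disregarded.

\begin{definition}\label{def:classes}
For $\mu\in\Mm(\Omega)$ we define, with values in $[0,\infty]$,
\begin{align*}
\|\mu\|_{\DD(\Omega)}&:=\inf\{\|F\|_\infty:\Div F=\mu\text{ in }\Omega\},\\
\|\mu\|_{\PB(\Omega)}&:=\sup_{E\in\FF(\Omega)}\frac{|\mu(E^1)|}{P(E)},\qquad\|\mu\|_{\PT(\Omega)}:=\|\mu\|_{\PB(\R^n)} .
\end{align*}
If $|\mu|\ll\Hn$, then $\|\mu\|_{\BB(\Omega)}$ is the least $C$ such that $|\int_\Omega u^*d\mu|\le C\|u\|_{BV(\Omega)}$ for all bounded $u\in BV(\Omega)$; otherwise $\|\mu\|_{\BB(\Omega)}:=\infty$. The classes $\DD(\Omega)$, $\PB(\Omega)$, $\PT(\Omega)$, $\BB(\Omega)$ consist of the measures for which the respective norm is finite, and $\PB_L(\Omega):=\{\|\mu\|_{\PB(\Omega)}\le L\}$.
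\end{definition}

\begin{remark}\label{rem:infinite}
In \cite{CL} the perimeter bound is also tested on sets of infinite measure. If $|\R^n\setminus\Omega|=\infty$, in particular if $\Omega$ is bounded, this makes no difference, by the isoperimetric inequality. If $0<|\R^n\setminus\Omega|<\infty$, the additional sets have perimeter bounded from below, so that the class $\PB(\Omega)$ is the same, though the constant may change. If $|\R^n\setminus\Omega|=0$, they force $\mu(\Omega)=0$, and then \eqref{eq:CL} fails for a trivial reason.
\end{remark}

\begin{lemma}\label{lem:basic}
Let $\mu\in\Mm(\Omega)$.
\begin{enumerate}
\item We have $\|\mu\|_{\DD(\Omega)}=\sup\{\int\varphi\,d\mu:\varphi\in C_c^\infty(\Omega),\ \|\nabla\varphi\|_{L^1}\le1\}$, and the infimum defining this norm is attained if it is finite. Moreover,
\[
\|\mu\|_{\DD(\Omega)}\le\sup_{E\in\FF(\Omega),\,E\Subset\Omega}\frac{|\mu(E^1)|}{P(E)}\le\|\mu\|_{\PB(\Omega)}\le\|\mu\|_{\PT(\Omega)} .
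\]
\item Let $U=\Omega$ or $U=\R^n$, and let $0<\delta\le1$. If $|\mu(E^1)|\le A(|E|+P(E))$ for all $E\in\FF(U)$ with $P(E)\le\delta$, then $\|\mu\|_{\PB(U)}\le C(n)A+|\mu|(\Omega)/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion in (1) is the Hahn--Banach theorem in $L^1(\Omega;\R^n)$. The first inequality follows from it by \eqref{eq:cake} and the coarea formula, and the other two are trivial. For (2), we use $|E|\le CP(E)^{n/(n-1)}\le CP(E)$ if $P(E)\le\delta$, and $|\mu(E^1)|\le|\mu|(\Omega)P(E)/\delta$ otherwise.
\end{proof}

By Sard's theorem, only bounded smooth open sets are needed in the proof of (1). Together with \eqref{eq:GG}, this shows that Definition \ref{def:classes} gives the same class $\PT(\Omega)$ as the introduction, and that $\mu\in\PT(\Omega)$ if and only if $\mu=\Div F$ in the whole of $\R^n$ with $F$ bounded.

\section{Crack points}\label{sec:cracks}

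A subset of $\Omega$ may have density one at some points of $\partial\Omega$. Its perimeter ignores these points, although a bounded field may have a flux through them. In this section we locate such points and measure their effect.

\begin{definition}
The set of \emph{crack points} of $\Omega$ is
\[
\Gamma:=\Big\{x\in\partial\Omega:\lim_{r\to0}r^{1-n}\,\Hc(\Omega^0\cap B_r(x))=0\Big\}.
\]
\end{definition}

The obstacle problem in the next proof is modelled on Lahti's approach to the fine topology for $p=1$ \cite{Lahti1,Lahti2}.

\begin{lemma}\label{lem:Gamma}
If $E\in\FF(\Omega)$, then $\Hn(E^1\setminus(\Omega\cup\Gamma))=0$. Conversely, there are sets $E_k\in\FF(\Omega)$ such that $\Gamma\subset\bigcup_{k\ge1}E_k^1$.
\end{lemma}

\begin{proof}
Clearly $E^1\setminus\Omega\subset\partial\Omega$. Since $P(E;E^1)=0$, we have $P(E;B_r(x))=o(r^{n-1})$ at $\Hn$-a.e.\ $x\in E^1$ by \cite[Theorem 2.56]{AFP}. For such $x$, choose $s\in(r,2r)$ with $\Hn(\partial B_s(x)\setminus E^1)\le|B_{2r}(x)\setminus E|/r$. By \eqref{eq:cut}, the set $G=B_s(x)\setminus E$ satisfies $P(G)=o(r^{n-1})$. As $\Omega^0\cap B_r(x)\subset G^1$, Lemma \ref{lem:boxing} proves the first claim.

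For the second, let $G_k$ minimize $P(G)+k|G|$ among the sets $G$ which contain almost every point of $B_k(0)\setminus\Omega$. A minimizer exists by the direct method, and $E_k:=B_k(0)\setminus G_k$ belongs to $\FF(\Omega)$. Fix $x\in\Gamma$ and write $B_r=B_r(x)$. It suffices to prove that $x\in G_k^0$ for large $k$.

By the definition of $\Gamma$, there are unions of balls $H_s$ which contain almost every point of $B_s\setminus\Omega$ and satisfy $P(H_s)\le\eps(s)s^{n-1}$ and $|H_s|\le\eps(s)s^n$. Here $\eps$ is nondecreasing and $\eps(s)\to0$ as $s\to0$. Set $m(s):=|G_k\cap B_s|$ and $a(s):=\Hn(\partial B_s\cap G_k^+)$. Comparing $G_k$ with $(G_k\setminus B_s)\cup H_s$ and using \eqref{eq:cut}, we obtain
\[
P(G_k;B_s)+k\,m(s)\le a(s)+\eps(s)s^{n-1}(1+ks).
\]
The isoperimetric inequality gives $m(s)^{(n-1)/n}\le C(P(G_k;B_s)+a(s))$. Given $r$, we choose $s\in(r,2r)$ with $a(s)\le m(2r)/r$. Then $\theta(r):=r^{-n}m(r)\le|B_1|$ satisfies
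\begin{equation}\label{eq:theta}
\theta(r)^{\frac{n-1}{n}}+kr\,\theta(r)\le C_0\big(\theta(2r)+\eps(2r)(1+kr)\big),\qquad C_0=C_0(n).
\end{equation}
Choose $\tau>0$ such that $(C_0t)^{n/(n-1)}\le t/4$ for $0\le t\le2\tau$, and then $R$ such that $C_0(|B_1|+\tau)\le R\tau$. Let $k$ be so large that $(1+R)\eps(2R/k)\le\tau$, and put $r_i:=2^{-i}R/k$. The second term in \eqref{eq:theta} yields $\theta(r_0)\le\tau$. The first term then yields, by induction on $i\ge1$,
\[
\theta(r_i)\le\tfrac14\big(\theta(r_{i-1})+(1+R)\eps(r_{i-1})\big)\le\tau .
\]
Hence $\theta(r_i)\to0$, that is, $x\in G_k^0$.
\end{proof}

In particular, $\Gamma$ differs from a Borel set by an $\Hn$-null set, and $\vs(E^1\setminus\Omega)=\vs(E^1\cap\Gamma)$ for $E\in\FF(\Omega)$.

If $P(E)<\infty$, then $E^1$ is the increasing union of the Borel sets
\[
Z_j(E):=\{x\in E^1:|B_r(x)\setminus E|\le|B_r(x)|/2\ \text{ for all }r\le1/j\}.
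\]
For every compact set $K\subset Z_j(E)$ we have
\begin{equation}\label{eq:tube}
\lim_{r\to0}\Big(P(E;K_{2r})+\frac{|K_r\setminus E|}{r}\Big)=0 .
\end{equation}
Indeed, $P(E;K_{2r})\to P(E;K)=0$. If $\{x_i\}$ is a maximal $r$-separated subset of $K$, the balls $B_{2r}(x_i)$ cover $K_r$ and have bounded overlap. For $2r\le1/j$, the relative isoperimetric inequality in these balls gives $|K_r\setminus E|\le CrP(E;K_{2r})$.

\begin{lemma}\label{lem:nocharge}
Let $\sigma\in\Mm(\R^n)$ satisfy $|\sigma|\ll\Hn$. Assume that $\int u^*\,d\sigma=0$ for every $u\in W^{1,1}(\R^n)\cap L^\infty(\R^n)$ vanishing a.e.\ outside $\Omega$. Then $|\sigma|(\Gamma)=0$.
\end{lemma}

\begin{proof}
Multiplying $u$ by test functions, we see that $u^*=0$ holds $|\sigma|$-a.e.\ for every such $u$. By Lemma \ref{lem:Gamma}, it is enough to show that $|\sigma|(K)=0$ whenever $E\in\FF(\Omega)$ and $K\subset Z_j(E)$ is compact.

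Let $\eps>0$. By the coarea formula there is $s\in(0,r)$ with $\Hn(\partial K_s\setminus E^1)\le|K_r\setminus E|/r$. By \eqref{eq:cut} and \eqref{eq:tube}, the set $G:=K_s\setminus E$ has $P(G)\le\eps$ if $r$ is small. Cover $G^+$ by balls $B_{r_i}(x_i)$ as in Lemma \ref{lem:boxing}, and define
\[
w(x):=\sup_i\min\Big\{1,\Big(2-\frac{|x-x_i|}{r_i}\Big)_+\Big\},\qquad u:=\big(s-\dist(\cdot,K)\big)_+(1-w).
\]
Since $\sum_ir_i^{n-1}\le C\eps$, both functions belong to $W^{1,1}(\R^n)\cap L^\infty(\R^n)$. As $w=1$ a.e.\ on $G$, the function $u$ vanishes a.e.\ outside $E$. Moreover, $w=0$ outside $W:=\bigcup_iB_{2r_i}(x_i)$, so that $u^*=s>0$ on $K\setminus W^+$. Hence $|\sigma|(K\setminus W^+)=0$, while $\Hc(W^+)\le CP(W)\le C\eps$ by Lemma \ref{lem:boxing}. Intersecting the sets $W^+$ along a sequence $\eps\to0$, we find that the restriction of $|\sigma|$ to $K$ is concentrated on an $\Hn$-null set. Therefore it vanishes.
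\end{proof}

The following bound is of the kind familiar from thin obstacle problems \cite{DCP,CDLP}. For $E=\Omega$, and with a multiple of $\Hn$ in place of $\vs$, compare \cite{CLT,GHL}.

\begin{lemma}\label{lem:liminf}
Let $E\subset\Omega$ be measurable, and let $\varphi_k\in\Lip_c(\Omega)$ converge to $\chi_E$ in $L^1_\loc(\Omega)$. Then
\[
\liminf_{k\to\infty}\int_\Omega|\nabla\varphi_k|\,dx\ge P(E)+\vs(E^1\setminus\Omega).
\]
\end{lemma}

\begin{proof}
We may assume that the left-hand side is a finite limit $\ell$ and, by truncation, that $0\le\varphi_k\le1$. Then $\varphi_k\to\chi_E$ in $L^1_\loc(\R^n)$, and $P(E)\le\ell$. Let $K\subset Z_j(E)\setminus\Omega$ be compact, and let $\eta_r:=(1-\dist(\cdot,K)/r)_+$. The Lipschitz function $\psi_k:=\eta_r(1-\varphi_k)$ equals $1$ on $K$, so that the open sets $\{\psi_k>t\}$, $0<t<1$, are competitors for $\vs_\delta(K)$. Integrating in $t$, we get
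\[
\vs_\delta(K)\le\int\Big(|\nabla\psi_k|+\frac{\psi_k}{\delta}\Big)dx\le\int_{K_r}|\nabla\varphi_k|\,dx+\Big(\frac1r+\frac1\delta\Big)\int_{K_r}(1-\varphi_k)\,dx .
\]
We add the integral of $|\nabla\varphi_k|$ over $\R^n\setminus\overline{K_r}$ to both sides and let $k\to\infty$. By lower semicontinuity,
\[
\vs_\delta(K)+P(E;\R^n\setminus\overline{K_r})\le\ell+\Big(\frac1r+\frac1\delta\Big)|K_r\setminus E| .
\]
Letting $r\to0$ with the help of \eqref{eq:tube}, and then $\delta\to0$, we obtain $\vs(K)+P(E)\le\ell$. It remains to take the supremum over $K$ and $j$, using Lemma \ref{lem:DG}.
\end{proof}

\section{Perimeter bounds and divergence-measure fields}\label{sec:fields}

All results of this section hold on an arbitrary open set. We begin by showing that a divergence is always represented by a field whose normal trace on $\partial\Omega$ is a finite measure, and that the perimeter bound corresponds to the absence of flux through the cracks.

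\begin{theorem}\label{thm:extension}
Let $\mu\in\Mm(\Omega)$ and $L>0$.
\begin{enumerate}
\item We have $\|\mu\|_{\DD(\Omega)}\le L$ if and only if there are $F\in\DM(\R^n)$ and a measure $\sigma$ concentrated on $\partial\Omega$ such that
\begin{equation}\label{eq:ext}
\begin{gathered}
\|F\|_\infty\le L,\qquad F=0\ \text{ a.e. outside }\Omega,\\
\Div F=\mu+\sigma\ \text{ in }\R^n,\qquad|\sigma|(\partial\Omega)\le|\mu|(\Omega).
\end{gathered}
\end{equation}
\item The following are equivalent:
\begin{enumerate}
\item $\mu\in\PB_L(\Omega)$;
\item there are $F$ and $\sigma$ as in \eqref{eq:ext} with $|\sigma|(\Gamma)=0$;
\item there is $F\in\DM(\R^n)$ with $\|F\|_\infty\le L$ and $\Div F=\mu$ on $\Omega\cup\Gamma$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $M:=|\mu|(\Omega)>0$.

(1) Only the existence of $F$ and $\sigma$ requires proof. Let $\varphi\in C_c^\infty(\R^n)$ and $t>\sup_{\R^n\setminus\Omega}|\varphi|$, where the supremum over the empty set is $0$. The function $\varphi-T_t(\varphi)$ belongs to $\Lip_c(\Omega)$, so its $\mu$-integral is at most $L\|\nabla\varphi\|_{L^1(\Omega)}$ in absolute value. The $\mu$-integral of $T_t(\varphi)$ is at most $Mt$ in absolute value. Hence
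\[
\Big|\int\varphi\,d\mu\Big|\le L\|\nabla\varphi\|_{L^1(\Omega)}+M\sup_{\R^n\setminus\Omega}|\varphi| .
\]
By the Hahn--Banach theorem in $L^1(\Omega;\R^n)\times C_0(\R^n\setminus\Omega)$, there are $F\in L^\infty(\Omega;\R^n)$ with $\|F\|_\infty\le L$ and a measure $\sigma$ on $\R^n\setminus\Omega$ of mass at most $M$ such that
\[
\int\varphi\,d\mu=-\int_\Omega F\cdot\nabla\varphi\,dx-\int\varphi\,d\sigma\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\]
Extending $F$ by zero, we get $\Div F=\mu+\sigma$. This identity also shows that $\sigma$ vanishes outside $\overline\Omega$.

(2) Assume (a). By Lemma \ref{lem:basic}, $\mu\in\DD(\Omega)$, and so $|\mu|\ll\Hn$. Let $u\in W^{1,1}(\R^n)\cap L^\infty(\R^n)$ and $s:=\|u\|_{L^\infty(\R^n\setminus\Omega)}$. For a.e.\ $t>s$, the sets $\{u>t\}$ and $\{u<-t\}$ belong to $\FF(\Omega)$. In \eqref{eq:cake} we use the perimeter bound for $t>s$, and we bound the integrand by $M$ for $t<s$. The coarea formula gives
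\[
\Big|\int u^*\,d\mu\Big|\le L\|\nabla u\|_{L^1(\Omega)}+M\|u\|_{L^\infty(\R^n\setminus\Omega)} .
\]
This time we apply the Hahn--Banach theorem in $L^1(\Omega;\R^n)\times L^\infty(\R^n\setminus\Omega)$. We obtain $F$ with $\|F\|_\infty\le L$ and $\Lambda\in L^\infty(\R^n\setminus\Omega)^*$ with $\|\Lambda\|\le M$ such that, for all $u$ as above,
\begin{equation}\label{eq:HB}
\int u^*\,d\mu=-\int_\Omega F\cdot\nabla u\,dx-\Lambda(u|_{\R^n\setminus\Omega}).
\end{equation}
On $C_0(\R^n)$, the functional $\varphi\mapsto\Lambda(\varphi|_{\R^n\setminus\Omega})$ is represented by a measure $\sigma$ on $\R^n\setminus\Omega$ of mass at most $M$. As before, the zero extension of $F$ satisfies \eqref{eq:ext}, and in particular $|\sigma|\ll\Hn$. If $u$ vanishes a.e.\ outside $\Omega$, the last term in \eqref{eq:HB} is zero, and comparison with \eqref{eq:parts} shows that $\int u^*\,d\sigma=0$. Lemma \ref{lem:nocharge} now gives (b).

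Clearly (b) implies (c). If (c) holds and $E\in\FF(\Omega)$, then $\mu(E^1)=\Div F(E^1)$ by Lemma \ref{lem:Gamma}, and (a) follows from \eqref{eq:GG}.
\end{proof}

The bound on $\sigma$ cannot be improved: if $\Omega$ is bounded, then $\Div F(\R^n)=0$, so that $\sigma(\partial\Omega)=-\mu(\Omega)$. We next pass from sets to functions.

\begin{theorem}\label{thm:BV}
Let $\mu\in\PB_L(\Omega)$, and let $\lambda:\Omega\to[0,1]$ be Borel. For every $u\in BV_\Omega$ the limit
\[
\T_{\mu,\lambda}(u):=\lim_{N\to\infty}\int_\Omega T_N(u)^\lambda\,d\mu
\]
exists and satisfies $|\T_{\mu,\lambda}(u)|\le L|Du|(\R^n)$. It equals $\int_\Omega u^\lambda\,d\mu$ whenever $u^\lambda\in L^1(\Omega;|\mu|)$.
\end{theorem}

\begin{proof}
Let $F$ and $\sigma$ be as in Theorem \ref{thm:extension}(2b), and suppose first that $u$ is bounded. For a.e.\ $t>0$ we have $\{u>t\}\in\FF(\Omega)$, and thus $|\sigma|(\{u>t\}^1)=0$ by Lemma \ref{lem:Gamma}. It follows that $u^-\le0$ holds $|\sigma|$-a.e., and in the same way $u^+\ge0$ holds $|\sigma|$-a.e. We can therefore extend $\lambda$ to a Borel function $\R^n\to[0,1]$ such that $u^\lambda=0$ holds $|\sigma|$-a.e. Then $\int_\Omega u^\lambda\,d\mu=\int u^\lambda\,d\Div F$, and \eqref{eq:GG} gives the estimate.

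For general $u$ and $N'>N$, the function $T_{N'}-T_N$ is nondecreasing. Hence $v:=T_{N'}(u)-T_N(u)$ satisfies $v^\lambda=T_{N'}(u)^\lambda-T_N(u)^\lambda$ $\Hn$-a.e., and
\[
\Big|\int_\Omega v^\lambda\,d\mu\Big|\le L|Dv|(\R^n)\le L\int_{\{|t|>N\}}P(\{u>t\})\,dt\longrightarrow0\qquad\text{as }N\to\infty .
\]
So the limit exists, and it inherits the estimate. Finally, $|\mu|\le CL\Hn$ by Lemma \ref{lem:DG}, so that $u^+-u^-\in L^1(\Omega;|\mu|)$. If $u^\lambda$ is $|\mu|$-summable, then so are $u^\pm$, and the last assertion follows by dominated convergence.
\end{proof}

\begin{remark}
If $\Omega$ is bounded and Lipschitz, then $BV_\Omega$ consists of the zero extensions of all functions in $BV(\Omega)$, and $|Du|(\R^n)=|Du|(\Omega)+\int_{\partial\Omega}|\mathrm{Tr}\,u|\,d\Hn$. Theorem \ref{thm:BV} therefore contains \cite[Proposition 4.19]{CL}. The limit cannot in general be replaced by an absolutely convergent integral, as \cite[Remark 4.12]{CL} shows.
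\end{remark}

The classes $\DD(\Omega)$ and $\BB(\Omega)$ are also described by perimeter bounds, provided that the boundary of $\Omega$ is counted in the right way.

\begin{theorem}\label{thm:norms}
For every $\mu\in\Mm(\Omega)$,
\begin{align}
\|\mu\|_{\DD(\Omega)}&=\sup_{E\in\FF(\Omega)}\frac{|\mu(E^1)|}{P(E)+\vs(E^1\cap\Gamma)},\label{eq:normD}\\
\|\mu\|_{\BB(\Omega)}&=\sup_{E\subset\Omega,\ \chi_E\in BV(\Omega)}\frac{|\mu(E^1)|}{|E|+P(E;\Omega)}.\label{eq:normB}
\end{align}
Moreover, $\BB(\Omega)\subset\PT(\Omega)\subset\PB(\Omega)\subset\DD(\Omega)$.
\end{theorem}

\begin{proof}
The inequality $\le$ in \eqref{eq:normD} follows from Lemma \ref{lem:basic}(1). For the opposite one, let $\|\mu\|_{\DD(\Omega)}\le L$, and take $F$ as in \eqref{eq:ext}. Then $\mu(E^1)=\Div F(E^1)-\Div F(E^1\setminus\Omega)$. By \eqref{eq:GG} and Lemmas \ref{lem:DG} and \ref{lem:Gamma}, we obtain $|\mu(E^1)|\le L(P(E)+\vs(E^1\cap\Gamma))$.

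Let $S$ be the supremum in \eqref{eq:normB}. Theorem \ref{thm:lambda}, applied to $\chi_E$ with $\lambda\equiv0$, gives $S\le\|\mu\|_{\BB(\Omega)}$. Now let $S<\infty$. For $G\in\FF(\R^n)$, the choice $E=G\cap\Omega$ gives $|\mu(G^1)|\le S(|G|+P(G))$. By Lemma \ref{lem:basic} we have $\mu\in\PT(\Omega)\subset\PB(\Omega)\subset\DD(\Omega)$. This proves the inclusions, and it shows that $|\mu|\ll\Hn$. By \eqref{eq:cake} and the coarea formula, $|\int u\,d\mu|\le S\|u\|_{BV(\Omega)}$ for bounded smooth $u\in BV(\Omega)$. Theorem \ref{thm:lambda} with $\lambda\equiv1/2$ then yields $\|\mu\|_{\BB(\Omega)}\le S$.
\end{proof}

\section{Optimal constants and optimal domains}\label{sec:optimal}

\subsection{Extremal measures}
With each of the classes $\XX=\DD(\Omega),\PB(\Omega),\PT(\Omega)$ we associate a space $X$ of functions and a norm $J$ on $X$:
\[
\begin{array}{c|c|c}
\XX&X&J(u)\\ \hline
\DD(\Omega)&\Lip_c(\Omega)&\|\nabla u\|_{L^1(\Omega)}\\
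\PB(\Omega)&BV_\Omega&|Du|(\R^n)\\
\PT(\Omega)&BV(\R^n)&\|u\|_{BV(\R^n)}
\end{array}
\]
In all three cases $J(\theta\circ u)\le\Lip(\theta)J(u)$ if $\theta$ is Lipschitz and $\theta(0)=0$. For $v\in L^1_\loc(\Omega)$ we define
\[
J_\XX(v):=\inf\Big\{\liminf_{k\to\infty}J(u_k):u_k\in X,\ u_k|_\Omega\to v\text{ in }L^1_\loc(\Omega)\Big\}.
\]
This functional is homogeneous, subadditive and lower semicontinuous. Hence it is countably subadditive along series converging in $L^1_\loc(\Omega)$. For measurable $E\subset\Omega$, Lemma \ref{lem:liminf} gives the first of the bounds
\begin{equation}\label{eq:lower}
J_{\DD(\Omega)}(\chi_E)\ge P(E)+\vs(E^1\setminus\Omega),\qquad J_{\PB(\Omega)}(\chi_E)\ge P(E).
\end{equation}
The second follows by truncation and lower semicontinuity, as at the beginning of the proof of that lemma.

The dual of $L^1_\loc(\Omega)$ is the space $L_c^\infty(\Omega)$ of bounded functions with compact support in $\Omega$, which we identify with measures. For $L,M>0$ consider the convex symmetric set
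\[
\mathcal C_{L,M}:=\{u|_\Omega+w:u\in X,\ w\in L^\infty(\Omega),\ LJ(u)+M\|w\|_\infty\le1\}.
\]
If $v$ does not belong to its closure in $L^1_\loc(\Omega)$, the separation theorem provides $f\in L_c^\infty(\Omega)$ with $\int fv\,dx>1\ge\sup_{z\in\mathcal C_{L,M}}\int fz\,dx$. Thus
\begin{equation}\label{eq:sep}
\int_\Omega fv\,dx>1,\qquad\Big|\int_\Omega fu\,dx\Big|\le LJ(u)\ \text{ for all }u\in X,\qquad\|f\|_{L^1}\le M .
\end{equation}

\begin{lemma}\label{lem:test}
Let $E\subset\Omega$ be measurable and $0<a<J_\XX(\chi_E)$. Then there is $f\in L^\infty_c(\Omega)$ with
\[
\int_Ef\,dx>a,\qquad\Big|\int_\Omega fu\,dx\Big|\le J(u)\ \text{ for all }u\in X,\qquad\|f\|_{L^1}\le3a .
\]
It satisfies $\|f\|_\XX\le1$ if $\XX$ is $\DD(\Omega)$ or $\PB(\Omega)$, and $\|f\|_\XX\le C(n)(1+a)$ if $\XX=\PT(\Omega)$.
\end{lemma}

\begin{proof}
Suppose that $u_k+w_k\to\chi_E$ in $L^1_\loc(\Omega)$ with $J(u_k)/a+3s_k\le1$, where $s_k:=\|w_k\|_\infty$. Let
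\[
\theta_k(t):=\min\Big\{1,\Big(\frac{t-s_k}{1-2s_k}\Big)_+\Big\}.
\]
Then $\Lip(\theta_k)\le3$ and $\theta_k(\chi_E-w_k)=\chi_E$, so that $\theta_k\circ u_k\to\chi_E$ in $L^1_\loc(\Omega)$. But $J(\theta_k\circ u_k)\le a(1-3s_k)/(1-2s_k)\le a$, which contradicts $a<J_\XX(\chi_E)$. Hence $\chi_E$ is not in the closure of $\mathcal C_{1/a,3}$, and we multiply the function given by \eqref{eq:sep} by $a$. The bounds on $\|f\|_\XX$ follow from Definition \ref{def:classes} and Lemma \ref{lem:basic}.
\end{proof}

\begin{theorem}\label{thm:constant}
For every open set $\Omega$,
\[
\sup_{\mu\in\DD(\Omega)\setminus\{0\}}\frac{\|\mu\|_{\PB(\Omega)}}{\|\mu\|_{\DD(\Omega)}}=1+\sup_{E\in\FF(\Omega)}\frac{\vs(E^1\cap\Gamma)}{P(E)}\in[1,\infty].
\]
In particular, for any $L>0$,
\[
\PB_L(\Omega)=\{\Div F:F\in\DM(\Omega),\ \|F\|_\infty\le L\}\iff\Hn(\Gamma)=0 .
\]
\end{theorem}

\begin{proof}
The inequality $\le$ follows from \eqref{eq:normD}. Let $E\in\FF(\Omega)$ and $0<a<P(E)+\vs(E^1\cap\Gamma)$. By \eqref{eq:lower} and Lemma \ref{lem:test}, there is $f$ with $\|f\|_{\DD(\Omega)}\le1$ and $\|f\|_{\PB(\Omega)}\ge a/P(E)$. This gives the inequality $\ge$. Since always $\|\mu\|_{\DD(\Omega)}\le\|\mu\|_{\PB(\Omega)}$, the two norms agree if and only if $\Hn(E^1\cap\Gamma)=0$ for all $E\in\FF(\Omega)$. By Lemma \ref{lem:Gamma}, this means that $\Hn(\Gamma)=0$.
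\end{proof}

The measures used in this proof have bounded densities, and so they are admissible. Admissibility therefore has no influence on the optimal constant.

\subsection{Characterization of the domains}
The bound on the mass in Lemma \ref{lem:test} allows us to turn a mere inclusion between classes of finite measures into a geometric inequality.

\begin{lemma}\label{lem:UBP}
Let $(E_i)_{i\in I}$ be measurable subsets of $\Omega$ and let $q_i>0$. Assume that $\sup_i|\mu(E_i^1)|/q_i<\infty$ for every $\mu\in\XX$. Then there are $\delta,C>0$ such that $J_\XX(\chi_{E_i})\le Cq_i$ whenever $q_i\le\delta$.
\end{lemma}

\begin{proof}
The norm $\|\cdot\|_\XX$ is a supremum of functionals which are continuous in total variation. Hence $\XX$ is a Banach space under $\|\mu\|_\XX+|\mu|(\Omega)$. By the uniform boundedness principle, $|\mu(E_i^1)|\le Aq_i(\|\mu\|_\XX+|\mu|(\Omega))$ with $A$ independent of $i$ and $\mu$. For $0<a<J_\XX(\chi_{E_i})$, we insert the function of Lemma \ref{lem:test} and obtain $a\le A'q_i(1+a)$, where $A'=C(n)A$. If $A'q_i\le1/2$, it follows that $a\le2A'q_i$.
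\end{proof}

\begin{lemma}\label{lem:global}
Let $U=\Omega$ or $U=\R^n$, and set $q(E):=|E|+P(E;U)$. Assume that every $\mu\in\XX$ satisfies $|\mu(E^1)|\le C_\mu q(E)$ for all measurable $E\subset\Omega$ with $q(E)<\infty$. Then there is $C$ such that $J_\XX(\chi_E)\le Cq(E)$ for all these sets.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:UBP}, the conclusion holds for sets with $q(E)\le\delta$. Fix $r>0$ with $r^n+2nr^{n-1}\le\delta/2$, and let $q(E)<\infty$. By Fubini's theorem, we can translate the grid of open cubes of side $r$ so that $\sum_Q\Hn(\partial Q\cap E^+)\le2n|E|/r$.

Call a cube $Q$ \emph{heavy} if $P(E;U\cap Q)>\delta/2$. We split each heavy cube into its $2^n$ dyadic children and iterate, retaining the cubes which are not heavy. Each generation contains at most $2P(E;U)/\delta$ heavy cubes. Hence the retained cubes, which are disjoint, cover almost all of $\R^n$. By \eqref{eq:cut}, each of them satisfies $q(E\cap Q)\le\delta$, and
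\[
\sum_{Q\text{ retained}}q(E\cap Q)\le q(E)+\frac{2n|E|}{r}+\frac{2^{n+1}P(E;U)}{\delta}\sum_{k\ge1}2n(2^{-k}r)^{n-1}\le Cq(E).
\]
Here $C$ does not depend on $E$, and the series converges because $n\ge2$. The countable subadditivity of $J_\XX$ completes the proof.
\end{proof}

We say that a Borel set $S\subset\R^n$ is \emph{upper regular} if there is $C$ such that $\Hn(S\cap B_r(x))\le Cr^{n-1}$ for all $x\in\R^n$ and $0<r\le1$. By a covering argument, it suffices to check this for $r\le r_0$, with any fixed $r_0>0$.

\begin{theorem}\label{thm:domains}
Let $\Omega\subset\R^n$ be any open set, $n\ge2$.
\begin{enumerate}
\item $\BB(\Omega)=\PT(\Omega)$ if and only if $\Omega$ is a $BV$-extension set.
\item $\PT(\Omega)=\PB(\Omega)$ if and only if $\partial^e\Omega$ is upper regular.
\item $\PB(\Omega)=\DD(\Omega)$ if and only if there is $C$ such that $\Hn(E^1\cap\Gamma)\le C(|E|+P(E))$ for all $E\in\FF(\Omega)$.
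\item $\PT(\Omega)=\DD(\Omega)$ if and only if $\partial\Omega\setminus\Omega^0$ is upper regular.
\item $\BB(\Omega)=\PB(\Omega)=\DD(\Omega)$ if and only if $\Omega$ is a $BV$-extension set and $\partial\Omega$ is upper regular.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the inclusions of Theorem \ref{thm:norms} without further mention.

\emph{Proof of (1).} Let $\Omega$ be an extension set and $\mu\in\PT(\Omega)$, so that $\mu=\Div F$ in $\R^n$ with $F$ bounded. A bounded $u\in BV(\Omega)$ has an extension $v$ with controlled norm, and by truncation we may take $v$ bounded. By \eqref{eq:GG},
\[
\Big|\int_\Omega u^*\,d\mu\Big|=\Big|\int_{\R^n}v^*\,d\Div F\Big|\le C\|F\|_\infty\|u\|_{BV(\Omega)} .
\]
Thus $\mu\in\BB(\Omega)$.

Conversely, suppose that $\XX:=\PT(\Omega)$ equals $\BB(\Omega)$. By \eqref{eq:normB} and Lemma \ref{lem:global} with $U=\Omega$, we have $J_\XX(\chi_E)\le C\|\chi_E\|_{BV(\Omega)}$ whenever $\chi_E\in BV(\Omega)$. We pass from sets to functions in the manner of Burago and Maz'ya \cite{BM}. Let $0\le u\in BV(\Omega)$ and $g(s):=\|\chi_{\{u>s\}}\|_{BV(\Omega)}$, so that $\int_0^\infty g\,ds=\|u\|_{BV(\Omega)}$. For $h>0$ choose $t\in(0,1)$ with $h\sum_{j\ge0}g((j+t)h)\le\int_0^\infty g\,ds$. The function
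\[
u_h:=h\sum_{j\ge0}\chi_{\{u>(j+t)h\}}
\]
satisfies $|u_h-u|\le h$ and $J_\XX(u_h)\le C\|u\|_{BV(\Omega)}$. Letting $h\to0$, we get $J_\XX(u)\le C\|u\|_{BV(\Omega)}$. By the compactness theorem in $BV$, the function $u$ has an extension $v$ with $\|v\|_{BV(\R^n)}\le J_\XX(u)$. A general $u$ is split into its positive and negative parts.

\emph{Proof of (2) and (4).} Let $(\XX,S)$ be $(\PB(\Omega),\partial^e\Omega)$ in case (2), and $(\DD(\Omega),\partial\Omega\setminus\Omega^0)$ in case (4).

Suppose that $\XX=\PT(\Omega)$, and put $E_{x,r}:=\Omega\cap B_r(x)$. Every $\mu\in\XX$ satisfies $|\mu(E_{x,r}^1)|=|\mu(B_r(x))|\le C_\mu r^{n-1}$. By Lemma \ref{lem:UBP}, we have $J_\XX(\chi_{E_{x,r}})\le Cr^{n-1}$ for all $x$ and all $r\le r_0$. Now
\[
\partial^e\Omega\cap B_r(x)\subset\partial^eE_{x,r},\qquad(\partial\Omega\setminus\Omega^0)\cap B_r(x)\subset\partial^eE_{x,r}\cup(E_{x,r}^1\setminus\Omega).
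\]
Hence \eqref{eq:lower} shows that $S$ is upper regular.

Conversely, let $S$ be upper regular, and let $G\in\FF(\R^n)$ with $P(G)\le\delta$. If $\delta=\delta(n)$ is small, the balls of Lemma \ref{lem:boxing} have radii at most $1$, so that $\Hn(S\cap G^+)\le CP(G)$. The set $E:=G\cap\Omega$ satisfies
\[
\partial^eE\subset\partial^eG\cup(\partial^e\Omega\cap G^+),\qquad E^1\setminus\Omega\subset(\partial\Omega\setminus\Omega^0)\cap G^+ .
\]
Therefore $P(E)\le CP(G)$ in both cases, and $\vs(E^1\setminus\Omega)\le CP(G)$ in case (4). For $\mu\in\XX$ we deduce, using \eqref{eq:normD} in case (4), that $|\mu(G^1)|=|\mu(E^1)|\le C\|\mu\|_\XX P(G)$. By Lemma \ref{lem:basic}(2), $\mu\in\PT(\Omega)$.

\emph{Proof of (3).} If the inequality holds, then $\DD(\Omega)\subset\PB(\Omega)$ by \eqref{eq:normD} and Lemma \ref{lem:basic}(2). If the two classes coincide, we apply Lemma \ref{lem:global} with $\XX=\DD(\Omega)$ and $U=\R^n$, and then \eqref{eq:lower}.

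\emph{Proof of (5).} In view of (1) and (4), we only need to show that $\partial\Omega\cap\Omega^0=\emptyset$ for a $BV$-extension set. This is the usual measure density property (compare \cite{HKT}). Let $x\in\partial\Omega$ and $m(r):=|\Omega\cap B_r(x)|>0$. Extending $\chi_{\Omega\cap B_r(x)}$ and applying the Sobolev inequality, we find $m(r)^{(n-1)/n}\le C(m(r)+m'(r))$ for a.e.\ $r$. For small $r$ the term $Cm(r)$ can be absorbed on the left. Hence $(m^{1/n})'\ge c>0$, and $m(r)\ge(cr)^n$.
\end{proof}

Koskela, Miranda and Shanmugalingam \cite[Theorem 1.1]{KMS} proved that a bounded simply connected planar domain is a $BV$-extension set if and only if its complement is \emph{quasiconvex}. This means that any two points $x,y$ of the complement are joined in it by a curve of length at most $C|x-y|$. We obtain a purely geometric criterion.

\begin{corollary}
Let $\Omega\subset\R^2$ be a bounded simply connected domain. Then \eqref{eq:CL} holds if and only if $\R^2\setminus\Omega$ is quasiconvex and $\mathcal H^1(\partial\Omega\cap B_r(x))\le Cr$ for all balls $B_r(x)$.
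\end{corollary}

\begin{example}
Write $x=(x',x_n)$, and let $\Omega=B_2(0)\setminus D$, where $D=\{|x'|\le1,\ x_n=0\}$. Then $\Gamma=D$. A function in $BV(\Omega)$ can be extended by zero from each of the two half-balls, so \eqref{eq:CL} holds by Theorem \ref{thm:domains}.

The field $F=\chi_{\{|x'|<1\}}\operatorname{sign}(x_n)e_n$ has divergence $2\Hn$ restricted to $D$. By Lemma \ref{lem:DG} we have $\vs\ge2\Hn$ on $D$, and coverings by thin boxes give equality. By \eqref{eq:GG} we have $2\Hn(E^1\cap D)\le P(E)$, and thin cylinders around $D$ show that this is sharp. Thus the constant in Theorem \ref{thm:constant} equals $2$.
\end{example}

\begin{example}\label{ex:strict}
Each of the three inclusions can be the only strict one.

(a) The cusp $\Omega=\{0<x_n<1,\ |x'|<x_n^2\}$ has upper regular boundary. It has density zero at the origin, so it is not an extension set. Hence $\BB(\Omega)\subsetneq\PT(\Omega)=\PB(\Omega)=\DD(\Omega)$. In particular, \eqref{eq:CL} can fail on domains which are weakly regular in the sense of \cite{CL}.

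(b) The von Koch snowflake domain has quasiconvex complement and infinite perimeter. It has no crack points, since its exterior contains a disc of radius $cr$ in each small disc of radius $r$ centred on the boundary. Hence $\BB(\Omega)=\PT(\Omega)\subsetneq\PB(\Omega)=\DD(\Omega)$, and the last two classes have the same norm.

(c) Let $A\subset[0,1]$ be a self-similar Cantor set of dimension in $(\frac{n-1}{n},1)$. Let $K=A^n$, let $B\supset K$ be an open ball, and let $\Omega=B\setminus K$. Almost every line parallel to a coordinate axis misses $K$. By slicing, $BV(\Omega)=BV(B)$ with equivalent norms, so $\Omega$ is an extension set. Also $\partial^e\Omega=\partial B$. However, $\Gamma=K$ and $\Hn(K)=\infty$, so the inequality in Theorem \ref{thm:domains}(3) fails for $E=\Omega$. Hence $\BB(\Omega)=\PT(\Omega)=\PB(\Omega)\subsetneq\DD(\Omega)$.
\end{example}

\subsection{Smooth approximation}
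We conclude with another consequence of \eqref{eq:sep}. Compared with the first part of \cite[Proposition 4.23]{CL}, it requires neither admissibility nor regularity of $\Omega$, the constant does not increase, and the densities have compact support. We do not claim the local convolution structure given by the second part of that proposition.

\begin{proposition}\label{prop:approx}
Let $L>0$ and $\mu\in\PB_L(\Omega)$. There are functions $f_j\in C_c^\infty(\Omega)\cap\PB_L(\Omega)$ with $\|f_j\|_{L^1}\le|\mu|(\Omega)$ which converge weakly-$*$ to $\mu$ in $\Mm(\Omega)$. In particular, $\|f_j\|_{L^1}\to|\mu|(\Omega)$.
\end{proposition}

\begin{proof}
We may assume that $M:=|\mu|(\Omega)>0$. We first show that $\mu$ lies in the weak-$*$ closure of the bounded convex set
\[
\mathcal K:=\{f\in L_c^\infty(\Omega)\cap\PB_L(\Omega):\|f\|_{L^1}\le M\}.
\]
Otherwise, there is $\varphi\in C_c^\infty(\Omega)$ with $\int\varphi\,d\mu>1>\sup_{f\in\mathcal K}\int f\varphi\,dx$. By \eqref{eq:sep} with $X=BV_\Omega$, the function $\varphi$ belongs to the closure of $\mathcal C_{L,M}$. The Sobolev inequality and compactness in $BV_\loc(\R^n)$ then give a decomposition $\varphi=u+w$ on $\Omega$, in which $u\in L^{n/(n-1)}(\R^n)$ vanishes a.e.\ outside $\Omega$ and
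\[
L|Du|(\R^n)+M\|w\|_\infty\le1 .
\]
For $t>0$, the function $u_t:=u-T_t(u)$ is bounded and belongs to $BV_\Omega$. It satisfies $|Du_t|\le|Du|$ and $\|\varphi-u_t\|_{L^\infty(\Omega)}\le\|w\|_\infty+t$. By Theorem \ref{thm:BV},
\[
\int\varphi\,d\mu=\int u_t^*\,d\mu+\int(\varphi-u_t)^*\,d\mu\le1+Mt ,
\]
which is a contradiction for small $t$.

The weak-$*$ topology is metrizable on bounded sets, so there are $g_j\in\mathcal K$ converging to $\mu$. Let $h_j\in C_c^\infty(\Omega)$ be a mollification of $g_j$ with $\|h_j-g_j\|_{L^1}+\|h_j-g_j\|_{L^n}\le1/j$. Then $\|h_j\|_{L^1}\le M$, and the H\"older and isoperimetric inequalities give $\|h_j\|_{\PB(\Omega)}\le L+C/j$. The functions $f_j:=Lh_j/(L+C/j)$ have the required properties. The convergence of the masses follows by lower semicontinuity.
\end{proof}

\end{document}
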